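\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathfrak A}
\newcommand{\R}{\mathfrak R}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}

\title{\Large\bf Existence and classification of recursion operators
for dispersionless systems in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all recursion operators, viewed as B\"acklund
auto-transformations of the linearized system, for determined systems in
three or more independent variables whose characteristic polynomial is
irreducible, nonlinear and depends essentially on the solution. A nontrivial
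recursion operator exists if and only if the system has a characteristic
Lax pair of vector fields without derivatives in the spectral parameter.
The recursion operators then form a field, isomorphic to the field of local
solutions of the Lax equations. Their existence forces linear degeneracy, so
the dispersionless KP and Boyer--Finley equations have only trivial ones.
We find the whole field for the dispersionless Hirota equation, two
heavenly equations, and a system with an elliptic spectral curve.
\end{abstract}

\section{Introduction}

A recursion operator produces new symmetries of a PDE system from known
ones and thereby generates its hierarchy \cite{O}. The pseudodifferential
operators used for this purpose in two independent variables have no direct
counterpart in higher dimensions \cite{ZK}. A notion that does carry over
is that of a B\"acklund auto-transformation of the linearized system
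\cite{Pap,Gut,Mar}.

Marvan and Sergyeyev \cite{MS} proposed a way to find such transformations
for systems of the form $[X_1,X_2]=0$, where the vector fields $X_i$ are
{\em isospectral}, that is, free of derivatives in the spectral parameter
$\lambda$. Given a symmetry $U$, they introduce a vector field $Z$ by
\begin{equation}\label{zcov}
[X_i,Z]=\p_U X_i,\qquad i=1,2,
\end{equation}
where $\p_U$ is the linearization along $U$, and look for a new symmetry
among linear combinations of the components of $Z$. This works in many
examples, but they do not prove that it must work. They also leave open
the characterization of systems possessing recursion operators of this kind.

Other constructions use partner symmetries \cite{MNS}, coverings of the
linearized equation \cite{Mor,Kr}, or Lax pairs linear in $\lambda$
\cite{S1,S2}. All of them rest on an ansatz or on conditions that have to
be checked for each equation, and it is stressed in \cite{S2} that the
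resulting overdetermined system need not have a solution. In the opposite
direction, no recursion operators were known for Lax pairs containing
$\p_\lambda$ \cite{MaSa}, and B\l aszak and Sergyeyev \cite{BS} observed
that only linearly degenerate systems seem to have them. We know of no
general theorem in either direction.

Below we solve the characterization problem for systems whose
characteristic polynomial is irreducible of degree at least two and
depends essentially on the solution. Irreducibility holds, in particular,
for all scalar second-order equations with symbol of rank at least three.
We prove that a recursion operator exists whenever \eqref{zcov} has no local
solution, for any algebraic dependence on $\lambda$. Conversely, every
nontrivial recursion operator yields an isospectral Lax pair, whose spectral
parameter is the symbol of the operator. We describe all recursion
operators and prove the observation of \cite{BS} for this class.
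Systems with multiple characteristics, such as the multicomponent
Manakov--Santini system of \cite{MS}, are not covered, and we do not claim
that the operators always have the special form sought in \cite{MS,S2}.

Several ideas that we use are known. Dunajski and Mason \cite{DM} showed that
the recursion operator of the heavenly equations multiplies twistor functions
by $\lambda$. Calderbank and Kruglikov \cite{CK} proved that dispersionless
Lax pairs are characteristic. A division algebra of recursion operators
modulo trivial ones appears, in two dimensions, in \cite{Mar2}. Our existence
proof combines the classical squared eigenfunctions with a dimension count
modelled on Bernstein's \cite{Ber}.

Section~2 sets up the framework and states the results, and Sections~3
and~4 prove them. Sections~5 and~6 contain examples. The appendix extends
the results to operators with nonlocal coefficients.

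\section{The general approach}

Consider an analytic system $F=0$ of $N$ equations for $N$ unknowns
$u^\alpha$ in $n\ge3$ independent variables $x^j$, which can locally be put
in Cauchy--Kovalevskaya form. We work over $\C$. Let $K$ be the field of
germs of meromorphic local functions on the solution manifold; for rational
$F$ one may use rational functions instead. Let $\D=K[D_1,\dots,D_n]$ be the
ring of operators in total derivatives. A bar denotes the principal symbol,
and $\bar D_j=q_j$. As indices, $i$ takes the values $1,2$, and $a,b$ the
values $3,\dots,n$.

Let $\ell$ be the linearization of $F$. Fix integers with
$\ord\ell_{\alpha\beta}\le d_\alpha+d'_\beta$, let $\bar\ell$ be the matrix
of the parts of these degrees, and put $\sigma=\det\bar\ell$ and
$\sigma_j=\p\sigma/\p q_j$. We assume throughout that
\begin{equation}\label{irr}
\deg\sigma\ge2\ \text{ and $\sigma$ is irreducible over the algebraic
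closure $\bar K$ of $K$.}
\end{equation}

The module $M=\D^N/\D^N\ell$ consists of the scalar linear differential
expressions in $U$ modulo $\ell U=0$. The linearization $\delta f=\p_Uf$ is a
derivation $K\to M$ that commutes with the $D_j$, and its kernel consists of
the functions of the $x^j$ alone. Giving $U^\beta$ the weight $-d'_\beta$
defines an order on $M$, which is bounded below. Since $\sigma\ne0$, the
leading part of $w\ell$ is $\bar w\bar\ell$ for every row $w$. Hence the
symbols of elements of $M$ lie in $G=\gr M=K[q]^N/K[q]^N\bar\ell$. For a
field $\F\supset K$ we write $G_\F=\F\otimes G$.

\begin{lemma}\label{l1}
{\rm(a)} Polynomials not divisible by $\sigma$ act injectively on $G_\F$.
Thus $G_\F$ embeds in the module $\hat G_\F$ of fractions with such
denominators.

{\rm(b)} For $z\in\hat G_\F\setminus G_\F$, the space $\Pi(z)$ of linear forms
$\eta\in\F[q]$ with $\eta z\in G_\F$ has dimension at most two. If the
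dimension is two, $\sigma$ vanishes on the common zeros of $\Pi(z)$.
\end{lemma}
\begin{proof}
If $gv=w\bar\ell$, then $gv\operatorname{adj}\bar\ell=\sigma w$. For $g$
prime to $\sigma$ this gives $v\operatorname{adj}\bar\ell=\sigma w'$ and
$v=w'\bar\ell$, proving (a). If $\eta,\eta'\in\Pi(z)$ are independent, then
$\eta'$ kills the nonzero class of $\eta z$ in $G_\F/\eta G_\F$. The same
argument over $\F[q]/(\eta)$ shows that $\eta'$ divides $\sigma$ modulo
$\eta$. As $\sigma\not\equiv0$ modulo $\eta$, it has only finitely many
nonproportional linear factors, and (b) follows.
\end{proof}

We shall use a standard fact on good filtrations, valid over any
differential field; see \cite[Ch.~2]{Bj} or \cite[App.~D]{HTT}.
\begin{quote}
$(*)$ Let a $\D$-module $\N$ have an exhaustive filtration, bounded below,
with $\gr\N$ finitely generated. If a homogeneous polynomial $g$ kills
$\gr\N$, then each element of $\N$ is killed by an operator whose symbol
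is a power of $g$.
\end{quote}
Let $S\subset\D$ be the set of operators whose symbols are not divisible
by $\sigma$. Applied to $\D/\D s$ with $s\in S$, the fact $(*)$ gives the
left Ore condition for $S$; the right one follows by taking adjoints. So we
have the ring of fractions $E=S^{-1}\D=\D S^{-1}$ and the module
$\hat M=E\otimes_\D M$. By Lemma~\ref{l1}, $M\subset\hat M$. Orders and
symbols extend to fractions, the symbol of $s^{-1}m$ being $\bar m/\bar s$.
An element of $E$ is invertible if its symbol is not divisible by $\sigma$.

\begin{lemma}\label{l2}
We have $\ell=B\operatorname{diag}(1,\dots,1,P)B'$ with $B,B'\in GL_N(E)$,
where $\bar P$ is divisible by $\sigma$ exactly once. Let $e$ be the
standard generator of $\hat M\cong E/EP$. Every nonzero element of $\hat M$
equals $re$ with $r$ invertible. In particular, $\hat M$ is simple.
\end{lemma}
\begin{proof}
If $N>1$, some entry of $\bar\ell$ is not divisible by $\sigma$, since
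$\sigma^2\nmid\det\bar\ell$. Use it as a pivot. The leading part of the Schur
complement of $\ell$ is the Schur complement of $\bar\ell$, whose determinant
is again divisible by $\sigma$ exactly once. Induction gives the
factorization. For $m\ne0$ write $m=re$ with $r$ of least order, which is
possible because $\ord r\ge\ord m-\ord e$. If $\sigma$ divided $\bar r$,
subtracting a left multiple of $P$ would lower this order.
\end{proof}

By a {\em recursion operator} we mean a linear system in total derivatives,
with coefficients in $K$, for $U$, $\tilde U$ and possibly some
pseudopotentials, such that
\begin{enumerate}\itemsep=0pt
\item[(i)] its consequences involving $U$ alone are exactly those of $\ell U=0$;
\item[(ii)] it implies $\ell\tilde U=0$;
\item[(iii)] for $U=0$ it implies some equation for $\tilde U$ that does not
follow from $\ell\tilde U=0$.
\end{enumerate}
The last condition only says that $\tilde U$ is not an arbitrary solution.
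The operators of \cite{MS,S1,S2} are of this kind.

Let $\N\supset M$ be the $\D$-module generated by $U$ and $\tilde U$. By
(iii), $\N/M$ is a proper quotient of $M$, so $E\otimes\N=\hat M$ by
Lemma~\ref{l2}. Thus $U\mapsto\tilde U$ is an endomorphism of $\hat M$.
Conversely, any endomorphism sends $U$ to $s^{-1}CU$, with $s\in S$ and $C$ a
matrix over $\D$, and comes from the recursion operator
\[
\ell U=0,\qquad \ell\tilde U=0,\qquad s\tilde U=CU .
\]
Here (i) holds because this system has a solution in $\hat M\supset M$.
We identify recursion operators that give the same endomorphism. This
amounts to omitting terms killed by some $s\in S$, which play the role of
integration constants. The recursion operators then form the division
algebra $\A=\operatorname{End}_E\hat M$.

Let $L=K(p_1,\dots,p_n)$ be the function field of the characteristic cone,
so that $p$ is a generic solution of $\sigma(p)=0$. By \eqref{irr}, $K$ is
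algebraically closed in $L$. Below $\sigma_j$ means $\sigma_j(p)$ unless
stated otherwise, and in $D_j\sigma$ and $\delta\sigma$ only the coefficients
are differentiated. The bicharacteristic flow is the derivation $H$ of $L$,
and of $L\otimes M$, given by
\[
H=\sum_j\sigma_jD_j\ \text{ on $K$ and $M$},\qquad Hp_j=-(D_j\sigma)(p).
\]
On $L$ it is induced by $\{\sigma,\cdot\}$, where
$\{f,g\}=\sum_j(f_{q_j}D_jg-g_{q_j}D_jf)$. Let $\I=\{I\in L: HI=0\}$ be the
field of its first integrals.

For $0\ne\R\in\A$ write $\R e=re$ with $r$ invertible. Then $\R$ shifts all
orders by $\ord r$ and multiplies all symbols by $\bar r$. We call $\ord r$
the {\em order} of $\R$ and $\bar\R=\bar r(p)\in L$ its {\em symbol}. We call
$\R$ {\em nontrivial} if $\bar\R\notin K$.

\begin{lemma}\label{l3}
The symbol of a recursion operator belongs to $\I$.
\end{lemma}
\begin{proof}
Since $Pre=\R(Pe)=0$, we have $Pr=r'P$ for some $r'\in E$. Hence
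$[P,r]=(r'-r)P$, so $\{\bar P,\bar r\}$ is divisible by $\sigma$.
\end{proof}

We call the system {\em rigid} if $(\delta\sigma)(p)=Hh$ for some
$h\in L\otimes M$. This means that the variation of the characteristic cone
with the solution is an infinitesimal canonical transformation. Linear and
semilinear systems are rigid. Note that $H$ raises the order by exactly one
and multiplies symbols by the linear form
\[
\xi=\sum_j\sigma_j\,q_j .
\]

\begin{lemma}\label{l4}
Let $\F\supset L$ be a field to which $H$ is extended. Call
$\omega\in\F\otimes M$ {\em reduced} if $\bar\omega=\xi z$ with
$z\notin G_\F$. The system is nonrigid if and only if
$\omega=(\delta\sigma)(p)+Hh$ is reduced for some $h\in\F\otimes M$. The
class of $z$ modulo $G_\F$ is the same for all such $h$.
\end{lemma}
\begin{proof}
For a nonrigid system choose $h\in L\otimes M$ minimizing $\ord\omega$. Then
$\bar\omega\notin\xi G_L$, hence $\bar\omega\notin\xi G_\F$. The converse
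and the last assertion hold because every nonzero $Hg$ has its symbol in
$\xi G_\F$.
\end{proof}

An {\em isospectral Lax pair} is a pair of commuting vector fields
\begin{equation}\label{lax}
X_i=D_i-\sum_a f_i^aD_a,\qquad f_i^a\in K_1,
\end{equation}
where $K_1$ is a finite extension of $K(\lambda)$, $D_j\lambda=0$, and not all
$\p_\lambda f_i^a$ vanish. Any two independent commuting fields take this
form after linear combination and renumbering of the $x^j$. Put
$L_1=K_1(p_3,\dots,p_n)$ and $p_i=\sum_af_i^ap_a$. The pair is
{\em characteristic} if $\sigma(p)=0$. In this case $p$ is a generic point of
the cone, so $L\subset L_1$, and we call the pair {\em birational} if
$L=L_1$. The pair is {\em essential} if \eqref{zcov} has no local solution,
that is, no solution $Z=\sum_a\zeta^aD_a$ with $\zeta^a\in K_1\otimes M$.

\begin{theorem}\label{t1}
Let the system be nonrigid.

{\rm(a)} All nonzero recursion operators have order zero, and the symbol map
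is an injective ring homomorphism $\A\to\I$. In particular, $\A$ is a field.

{\rm(b)} A nontrivial recursion operator exists if and only if the system has
a characteristic isospectral Lax pair. In this case the symbol map is an
isomorphism.

{\rm(c)} The pair in {\rm(b)} can be chosen birational, and for any such choice
\[
\A\cong\I=\{\psi\in K_1:\ X_1\psi=X_2\psi=0\}.
\]
\end{theorem}

Suppose that the polynomials $\p\sigma/\p q_j$ are linearly independent over
$K$, which by \eqref{irr} is always so for $n=3$. Then $\I\cap K$ consists of
constants, and by (a) the trivial recursion operators are just the constant
multiples of the identity. Nonrigidity cannot be dropped. For example, the
wave equation in five variables has the recursion operators $D_j$, while its
cone contains no subspace of codimension two. In the situation of \cite{MS},
however, nonrigidity is automatic.

\begin{theorem}\label{t2}
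If a system has an essential isospectral Lax pair, then the pair is
characteristic and the system is nonrigid. Hence it has a nontrivial
recursion operator. If the pair is birational, exactly one recursion operator
has the symbol $\lambda$.
\end{theorem}

Finally, call the system {\em linearly degenerate} if $(\delta\sigma)(p)$ is
zero or its symbol vanishes at $q=p$, that is, lies in
$\sum_j(q_j-p_j)G_L$. For systems of hydrodynamic type this is the usual
condition that the derivative of $\sigma(p)$ along the null vector of
$\bar\ell(p)$ vanish. For quasilinear second-order equations with
coefficients depending on first derivatives it is the condition of \cite{FM}.
Rigid systems satisfy it, since $\xi(p)=0$.

\begin{theorem}\label{t3}
A system with a nontrivial recursion operator is linearly degenerate.
\end{theorem}

\section{From recursion operators to Lax pairs}

We first allow Lax equations that are nonlinear in $p$. Let $L_1$ be a finite
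extension of $K(\lambda,p_3,\dots,p_n)$. The derivations $D_j$ and $\delta$
(taken at fixed $\lambda,p_a$), $\p_a=\p/\p p_a$ and $\p_\lambda$ extend
uniquely to $L_1$ and commute. Let $p_i=f_i\in L_1$, where
$\p_\lambda f_1$ and $\p_\lambda f_2$ are not both zero.

A Lax pair gives such data, with $f_i=\sum_af_i^ap_a$. So does any
$I\in L\setminus K$: renumber the variables so that $I,p_3,\dots,p_n$ is a
transcendence basis of $L$ over $K$, and take $L_1=L$, $\lambda=I$. Put
\begin{gather*}
H_i=D_i-\sum_a(\p_af_i)D_a+\sum_a(D_af_i)\p_a,\qquad
\bar X_i=q_i-\sum_a(\p_af_i)q_a,\\
\Omega=H_1f_2-D_2f_1=D_1f_2-H_2f_1 .
\end{gather*}
On $L_1\otimes M$ the operator $H_i$ multiplies symbols by $\bar X_i$. If
$\Omega=0$, the Jacobi identity and linearization give, respectively,
\begin{equation}\label{cocycle}
[H_1,H_2]=0,\qquad H_1\delta f_2=H_2\delta f_1 .
\end{equation}
For $f_i=\sum_af_i^ap_a$ the equation $\Omega=0$ means $[X_1,X_2]=0$, and
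\begin{equation}\label{nabla}
H_i\sum_a\zeta^ap_a=\sum_a(\nabla_i\zeta)^ap_a,\qquad
(\nabla_i\zeta)^a=X_i\zeta^a+\sum_b(D_bf_i^a)\zeta^b .
\end{equation}
In this notation \eqref{zcov} reads $(\nabla_i\zeta)^a=-\delta f_i^a$.

If $\sigma(p)=0$, then $L_1$ is a finite extension of $L$, so $H$ extends to
it. Differentiating $\sigma(p)=0$ gives
\begin{equation}\label{diff}
\sigma_a=-\sum_i\sigma_i\p_af_i,\quad
(D_j\sigma)(p)=-\sum_i\sigma_iD_jf_i,\quad
(\delta\sigma)(p)=-\sum_i\sigma_i\delta f_i .
\end{equation}
In particular, $\xi=\sum_i\sigma_i\bar X_i$ and $(\sigma_1,\sigma_2)\ne0$.

\begin{lemma}\label{l5}
If $\sigma(p)=0$, the conditions $H\lambda=0$, $\Omega=0$ and
$H=\sigma_1H_1+\sigma_2H_2$ are equivalent.
\end{lemma}
\begin{proof}
By \eqref{diff}, the difference $\sigma_1H_1+\sigma_2H_2-H$ kills $K$, $M$
and the $p_a$. It sends $\lambda,f_1,f_2$ to $-H\lambda$, $-\sigma_2\Omega$,
$\sigma_1\Omega$. It remains to note that $L_1$ is algebraic both over
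$K(\lambda,p_3,\dots,p_n)$ and over $K(p)$.
\end{proof}

\begin{lemma}\label{l6}
Let $\Omega=0$, and suppose that the system $H_ih=\delta f_i$ has no solution
in $L_1\otimes M$. Then for some $h$ the elements $w_i=H_ih-\delta f_i$ have
a common order $k$ and symbols
\[
\bar w_i=\bar X_iz,\qquad z\in\hat G_{L_1}\setminus G_{L_1}.
\]
The space $\Pi(z)$ is spanned by $\bar X_1,\bar X_2$, and $\sigma$ vanishes on
their common zeros. If $\sigma(p)=0$, then
$\omega=\sum_i\sigma_iw_i=(\delta\sigma)(p)+Hh$ is reduced, with symbol $\xi z$.
\end{lemma}
\begin{proof}
Choose $h$ minimizing $k=\max_i\ord w_i$. By \eqref{cocycle},
$H_1w_2=H_2w_1$, so the parts of degree $k$ satisfy
$\bar X_1\bar w_2=\bar X_2\bar w_1$. This defines $z$. If $z$ were in
$G_{L_1}$, subtracting from $h$ an element with symbol $z$ would lower $k$.
The rest follows from Lemmas~\ref{l1} and~\ref{l5} and from \eqref{diff}.
\end{proof}

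The main step is to show that the level sets of a first integral are linear.

\begin{prop}\label{p1}
Let the system be nonrigid and $I\in\I\setminus K$. Then the functions $f_i$
attached to $I$ are linear forms in the $p_a$ with coefficients algebraic over
$K(I)$. They define a birational characteristic Lax pair with $\lambda=I$, and
$I$ is homogeneous of degree zero in $p$.
\end{prop}
\begin{proof}
We have $\Omega=0$ by Lemma~\ref{l5}. A solution of $H_ih=\delta f_i$ would
make the system rigid by \eqref{diff}, so Lemma~\ref{l6} applies. We shall
compute $z$ in a second way, from the tangent spaces of the level sets, and
compare the poles.

Adjoin indeterminates $v_a$, killed by all the derivations above, and put
\[
\F=L(v_3,\dots,v_n),\qquad T=\sum_av_a\p_a,\qquad v_i=Tf_i .
\]
Then $\bar X_i(v)=0$, so $\sigma(v)=0$. Put $b_i=\sigma_i(v)$. Applying
$\p/\p v_a$, $\p_a$, $D_j$ and $\delta$ to $\sigma(v)=0$, we get
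\begin{equation}\label{diffv}
\begin{aligned}
\sigma_a(v)&=-\sum_ib_i\p_af_i,& 0&=\sum_ib_iT\p_af_i,\\
(D_j\sigma)(v)&=-\sum_ib_iTD_jf_i,&\qquad
(\delta\sigma)(v)&=-\sum_ib_iT\delta f_i .
\end{aligned}
\end{equation}
Define $H'=\sum_ib_iH_i-\sum_a(D_a\sigma)(v)\,\p/\p v_a$. On $\F\otimes M$ it
multiplies symbols by $\xi'=\sum_ib_i\bar X_i=\sum_j\sigma_j(v)q_j$. For $g$
in $L$ or $L\otimes M$ we have
\[
TH_ig=H_iTg-\sum_a(T\p_af_i)D_ag+\sum_a(TD_af_i)\p_ag
\]
and $\p_ag=\p(Tg)/\p v_a$. Hence \eqref{diffv} gives
\begin{equation}\label{inter}
\sum_ib_iTH_ig=H'Tg .
\end{equation}

Suppose that $T\bar X_1$ or $T\bar X_2$ is nonzero, say the former. Then some
$\p_a$ kills $K,v_3,\dots,v_n$ but not $v_1$. So $v$ is a generic point of the
cone, and $p\mapsto v$ defines a $K$-embedding $\iota:L\to\F$.

We claim that $H'\iota=\iota H$. On $K$, $M$ and the $p_a$ this follows from
the definition of $H'$ and \eqref{diffv}. For $j=1,2$ we have $H_if_j=D_jf_i$
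because $\Omega=0$, so \eqref{inter} gives
$H'v_j=\sum_ib_iTD_jf_i=-(D_j\sigma)(v)$, as required.

Using \eqref{diffv} and \eqref{inter} once more, we find
\[
\iota\omega=(\delta\sigma)(v)+H'\iota h=\sum_ib_iTw_i+H'(\iota h-Th).
\]
It follows that $\iota h-Th$ has order at most $k-1$. Take the parts of
degree $k$. Since $\sum_ib_iT\bar X_i=0$, we obtain
$\xi'\iota z\equiv\xi'Tz$ modulo $\xi'G_\F$, that is, $Tz-\iota z\in G_\F$.
Therefore $\eta\,Tz\in G_\F$ for all $\eta$ in the plane $\Pi'$ spanned by
$\iota\bar X_1$ and $\iota\bar X_2$.

Now use the identity
\begin{equation}\label{pole}
(T\bar X_1)z=T\bar w_1-\bar X_1Tz .
\end{equation}
For $\eta\in\Pi'$, each of the forms $\bar X_1,\bar X_2,T\bar X_1$ multiplies
$\eta z$ into $G_\F$. These forms are independent, as the last one involves
only the $q_a$. By Lemma~\ref{l1}, $\eta z\in G_\F$. Thus $\Pi'=\Pi(z)$, and
in particular $\bar X_1Tz\in G_\F$. But then \eqref{pole} gives
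$T\bar X_1\in\Pi(z)$, a contradiction.

So $f_i=\sum_af_i^ap_a+g_i$, where $f_i^a$ and $g_i$ are killed by all $\p_a$
and are therefore algebraic over $K(I)$. If $(g_1,g_2)\ne0$, the homogeneous
polynomial $\sigma$ vanishes on the hyperplane $g_2\bar X_1=g_1\bar X_2$,
contrary to \eqref{irr}. Thus $g_i=0$ and $L=K_1(p_3,\dots,p_n)$ with
$K_1=K(I,f_i^a)$. The derivation $\sum_ap_a\p_a$ kills $K$ and $I$ and sends
each $p_j$ to itself, so $I$ has degree zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(a)]
By Lemma~\ref{l3} and Proposition~\ref{p1}, every nonzero $\R\in\A$ has order
zero. The symbol is multiplicative. It is also additive: if
$\bar\R+\bar\R'=0$, then $\R+\R'$ lowers orders and must vanish.
\end{proof}

The same two statements prove the ``only if'' part of (b).

\begin{proof}[Proof of Theorem~\ref{t3}]
We may assume the system nonrigid and apply Lemma~\ref{l6} to $I=\bar\R$. The
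symbol $g$ of $(\delta\sigma)(p)=\omega-Hh$ is one of $\xi z$, $-\xi\bar h$,
$\xi(z-\bar h)$. In every case $\bar X_ig\in\xi G_L$.

The point $q=p$ is a smooth point of the cone over $L$. Let $\mathfrak m$ be
the maximal ideal of its local ring. The matrix $\bar\ell(p)$ has corank one,
since otherwise $d\sigma$ would vanish at $p$. So, by Lemma~\ref{l1}, $G_L$ is
free of rank one near $p$. The form $\xi$ defines the tangent hyperplane and
lies in $\mathfrak m^2$. One of the independent forms $\bar X_i$ is not
proportional to $\xi$ and does not lie in $\mathfrak m^2$. Hence $g$ is not a
local generator of $G_L$, which means that it vanishes at $p$.
\end{proof}

\section{From Lax pairs to recursion operators}

Let the system be nonrigid and have a characteristic isospectral Lax pair. By
Lemma~\ref{l5}, $H\lambda=0$. So the coefficients of the minimal polynomial of
$\lambda$ over $L$ lie in $\I$, and they do not all lie in $K$. Thus
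$\I\not\subset K$, and Proposition~\ref{p1} supplies a birational pair. To
finish (b) we must show that every element of $\I$ is a symbol.

We first do this for the formal adjoint $\ell^\dagger$. Its characteristic
polynomial is $\pm\sigma$, so Lemmas~\ref{l1}--\ref{l3} apply to it, with the
same field $\I$. Hence Theorem~\ref{t1}(a) holds for the corresponding simple
module $\hat M^\dagger$ and its endomorphism algebra $\A^\dagger$. Let
$\Sigma\subset\I$ be the field of symbols of $\A^\dagger$. Fix
$I\in\I\setminus K$ and take its Lax pair \eqref{lax}, with $\lambda=I$.

\medskip\noindent{\em Step 1: a nonzero cosymmetry.}
Let $\D_1=K_1[D_1,\dots,D_n]$. If matrices over $\D_1$ satisfy
$\nabla_1Y_2=\nabla_2Y_1$, then $Y_i=\nabla_iY$ for some $Y$. Indeed, their
leading parts have the form $\bar X_i\bar Y$, and since
$[\nabla_1,\nabla_2]=0$ we can subtract and use induction on the order.

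Let $Q$ be the $\D_1$-module generated by $\chi=(\chi_3,\dots,\chi_n)^T$ with
the relations $\nabla_i^\dagger\chi=0$. The same induction shows that the
leading parts of all relations lie in the submodule generated by
$\bar X_1,\bar X_2$. Thus
\[
\gr Q=\bigl(K_1[q]/(\bar X_1,\bar X_2)\bigr)^{n-2}
=K_1[p_3,\dots,p_n]^{n-2}\subset L^{n-2}.
\]
Consequently $Q$ embeds in $\hat Q=E\otimes_\D Q$, and the elements of
$\hat Q$ have symbols in $L^{n-2}$. Multiplication by $\lambda$ is an
$E$-linear map of $\hat Q$ that multiplies symbols by $I$.

Write the column $(\delta f_i^a)$ as $Y_iU$, with $Y_i$ a matrix over $\D_1$.
By \eqref{cocycle} and \eqref{nabla},
\[
\nabla_1Y_2-\nabla_2Y_1=\Delta\ell
\]
for some matrix $\Delta$. Taking adjoints, we see that
$\gamma=\Delta^\dagger\chi$ satisfies $\ell^\dagger\gamma=0$.

If $\gamma=0$, then $\Delta=\nabla_1B_2-\nabla_2B_1$ for some $B_i$, and so
$Y_i-B_i\ell=\nabla_iY$. Then $h=\sum_a(YU)^ap_a$ solves $H_ih=\delta f_i$,
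contradicting nonrigidity. Thus $\gamma$ has a nonzero component $\gamma_0$
and defines a nonzero homomorphism $\varphi:\hat M^\dagger\to\hat Q$.

\medskip\noindent{\em Step 2: $I$ is algebraic over $\Sigma$.}
Make $\operatorname{Hom}_E(\hat M^\dagger,\hat Q)$ a module over
$\A^\dagger[t]$ by letting $\sum\R_kt^k$ send $\varphi$ to
$\sum\lambda^k\varphi\circ\R_k$. Since $\hat M^\dagger$ is simple,
homomorphisms that are linearly independent over $\A^\dagger$ have images
whose sum is direct.

Suppose that no nonzero polynomial kills $\varphi$. Then the sum of the
modules $\lambda^k\D\gamma_0$ is direct. By considering symbols, the
derivatives of $\gamma_0$ of order at most $r$ span a $K$-space whose dimension
is at least that of the polynomials of degree at most $r$ modulo $\sigma$.
Hence the elements
\begin{equation}\label{span}
\lambda^kD^\beta\gamma_0,\qquad k\le r,\quad|\beta|\le r,
\end{equation}
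span a space of dimension at least $cr^n$, with $c>0$.

We now bound this dimension from above. The module $Q$ has the $K_1$-basis
$D^\beta\chi_a$, where $\beta$ involves only $x^3,\dots,x^n$. Let $\theta$
generate $K_1$ over $K(\lambda)$. For a suitable common denominator
$g\in K[\lambda]$, the algebra $A=K[\lambda,\theta,1/g]$ is stable under the
$D_j$ and contains the $f_i^a$ and the coefficients of $\gamma_0$. Let $A_k$ be
spanned by the monomials of degree at most $k$ in the three generators. Then
$\dim_KA_k=O(k)$, as $A$ has transcendence degree one, and
$D_jA_k\subset A_{k+d}$ for some fixed $d\ge1$. In terms of the above basis put
\[
Q_r=\sum_a\sum_{k+d|\beta|\le r}A_kD^\beta\chi_a,\qquad
\text{so that}\quad\dim_KQ_r=O(r^{n-1}).
\]
Clearly $A_kQ_r\subset Q_{r+k}$ and $D_aQ_r\subset Q_{r+d}$. The elements
$D_i\chi_a$ lie in some $Q_{d'}$ with $d'\ge d$, so
$D_iQ_r\subset Q_{r+d'}$. Thus the elements \eqref{span} lie in $Q_{O(r)}$,
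which is a contradiction for large $r$.

Replacing $\varphi$ by a nonzero multiple, we may therefore assume that it is
killed by a monic irreducible polynomial $\mu\in\A^\dagger[t]$, of degree $m$.
Let $\bar\mu\in\Sigma[t]$ be its image under the symbol map. Choose
$e\in\hat M^\dagger$ with $0\ne\varphi(e)\in Q$. Evaluating $\mu\cdot\varphi=0$
at $e$ and taking symbols gives $\bar\mu(I)=0$.

\medskip\noindent{\em Step 3: the other roots of $\bar\mu$ are algebraic
over $K$.}
Write $I=g_1(p)/g_2(p)$, where $g_1,g_2\in K[q]$ are forms of equal degree.
The module $\gr Q$ is finitely generated over $K(\lambda)[q]$ and is killed by
$\lambda g_2-g_1$. Apply $(*)$ over $K(\lambda)$ and clear denominators. We
obtain operators $B_k\in\D$ of order at most $r\deg g_2$ such that
\[
\sum_kB_k\lambda^k\varphi(e)=0,\qquad
\sum_k\bar B_kt^k=c(t)(tg_2-g_1)^r,\qquad 0\ne c\in K[t],
\]
where $\bar B_k$ is the part of degree $r\deg g_2$. Write
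$t^k\equiv\sum_{l<m}\R_{kl}t^l$ modulo $\mu$. Then
\[
\sum_{l<m}\lambda^l\varphi\Bigl(\sum_kB_k\R_{kl}e\Bigr)=0 .
\]
The maps $\lambda^l\varphi$ with $l<m$ are independent over $\A^\dagger$, so
each inner sum vanishes. Taking symbols gives
$\sum_k\bar B_k(p)\bar\R_{kl}=0$ for all $l$. This says that $\bar\mu$ divides
$c(t)(t-I)^r$ in $L[t]$, which proves the claim.

\medskip\noindent{\em Step 4: $\Sigma=\I$.}
We have shown that every $I\in\I\setminus K$ is algebraic over $\Sigma$ and
that its other conjugates are algebraic over $K$. In particular, there is
$J\in\Sigma\setminus K$. Replacing $J$ by $J+1$ if necessary, we have
$JI\notin K$. If $\rho\ne I$ were a conjugate of $I$, then $J\rho\ne JI$ would
be a conjugate of $JI$. Both $\rho\ne0$ and $J\rho$ would be algebraic over
$K$, and so would $J$, which is impossible. Hence $I\in\Sigma$. Any
$f\in\I\cap K$ equals $(I+f)-I$, so $\Sigma=\I$.

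It remains to return to $\ell$. By Lemma~\ref{l2},
$\hat M^\dagger\cong E/EP^\dagger$. A nonzero element of $\A^\dagger$ is given
by $r\in E$ of order zero with $P^\dagger r=r'P^\dagger$, and here
$\bar r'=\bar r$. Then $P(r')^\dagger=r^\dagger P$, so $(r')^\dagger$ defines
an element of $\A$ with the same symbol. This proves Theorem~\ref{t1}(b).

\begin{proof}[Proof of Theorem~\ref{t1}(c)]
Take a birational characteristic pair, so that $I=\lambda\in\I$. If
$\psi\in K_1$ and $X_i\psi=0$, then $H\psi=\sum_i\sigma_iX_i\psi=0$.

Conversely, let $J\in\I$. We first show that $J\in K_1$, and may assume
$J\notin K$. By Lemma~\ref{l4}, the plane $\Pi(z)$ of Lemma~\ref{l6} is the
same for $I$ and for $J$. Its common zeros in $L^n$ are the vectors
$(\p p_1,\dots,\p p_n)$, where $\p$ runs over the derivations of $L$ over
$K(I)$, and likewise over $K(J)$. Hence $\p_aJ=0$, that is, $J\in K_1$.

Represent $I,J$ by rational functions $\tilde I,\tilde J$ of $q$ of degree
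zero. By the Jacobi identity, $\{\tilde I,\tilde J\}(p)$ is a first integral.
It has degree $-1$, so it vanishes by Proposition~\ref{p1}. The bracket
$\{\tilde I,\cdot\}$ preserves the ideal of the cone and induces a derivation
of $L$. Differentiating $\tilde I(p)=\lambda$ as in \eqref{diff} shows that
this derivation is $I_1H_1+I_2H_2$, where $I_i=\tilde I_{q_i}(p)$. Thus
\[
I_1X_1J+I_2X_2J=0,\qquad \sigma_1X_1J+\sigma_2X_2J=0 .
\]
These equations are independent, because $\sum_iI_i\p_\lambda f_i=1$ and
$\sum_i\sigma_i\p_\lambda f_i=0$. So $X_iJ=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Suppose that $H_ih=\delta f_i$ with $h\in L_1\otimes M$. Then $\bar X_1\bar h$
is a linear form in the $p_a$ with coefficients in $G_{K_1}$. As $\bar X_1$
acts injectively on $G_{K_1}$, the same is true of $\bar h$. Subtracting a
linear element with this symbol and repeating, we find that $h$ is linear in
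the $p_a$. By \eqref{nabla}, this gives a local solution of \eqref{zcov}.
So Lemma~\ref{l6} applies to an essential pair. It shows that $\sigma(p)=0$
and, together with Lemma~\ref{l4}, that the system is nonrigid. The rest
follows from Theorem~\ref{t1}.
\end{proof}

\section{Equations in three independent variables}

For $n=3$ the field in Theorem~\ref{t1}(c) is just the field of constants of
$K_1$. Indeed, if $X_i\psi=0$ and $D_3\psi\ne0$, then
$h=p_3\,\delta\psi/D_3\psi$ solves $H_ih=\delta f_i$, and the system is rigid.

Consider the equation
\begin{equation}\label{abc}
au_xu_{yt}+bu_yu_{xt}+cu_tu_{xy}=0,\qquad abc\ne0 .
\end{equation}
The symbol of $(\delta\sigma)(p)$ is
$(ap_yp_tq_x+bp_xp_tq_y+cp_xp_yq_t)\bar U$. At $q=p$ it becomes
$(a+b+c)p_xp_yp_t\bar U$. By Theorem~\ref{t3}, for $a+b+c\ne0$ the only
recursion operators are the constants. The nonlocal structures found for such
$a,b,c$ in \cite{Kr} relate symmetries to cosymmetries and are not affected.

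For $a+b+c=0$, \eqref{abc} is the dispersionless Hirota equation. The above
linear form in $q$ vanishes at $q=(u_x,u_y,u_t)$, whereas $\xi$ takes there
the nonzero value $-(au_yu_tp_x+bu_xu_tp_y+cu_xu_yp_t)$. So the equation is
nonrigid by Lemma~\ref{l4}. Its Lax pair, see \cite{MS},
\[
X_1=D_y-\lambda\frac{u_y}{u_x}D_x,\qquad
X_2=D_t-\frac{(a+b)\lambda}{a\lambda+b}\,\frac{u_t}{u_x}D_x
\]
is characteristic and birational, whence $\A\cong\C(\lambda)$. Up to a
constant factor, the operator $\tilde\R$ of \cite{MS} reads
\[
\tilde U_y-\frac{u_y}{u_x}\tilde U_x=U_y-\frac{u_{xy}}{u_x}U,\qquad
\tilde U_t-\frac{u_t}{u_x}\tilde U_x
=-\frac bc\Bigl(U_t-\frac{u_{xt}}{u_x}U\Bigr)
\]
and has the symbol $\lambda/(\lambda-1)$. Every recursion operator of this
equation is therefore a rational function of $\tilde\R$.

For the dispersionless KP and Boyer--Finley equations,
\[
u_{xt}=(uu_x)_x+u_{yy},\qquad u_{xy}=(e^u)_{tt},
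\]
$(\delta\sigma)(p)$ equals $-p_x^2U$ and $-e^up_t^2U$. Neither equation is
linearly degenerate, so both have only constant recursion operators.

Our last example of this section lies beyond the methods of \cite{S1,S2}.
Elliptic systems of hydrodynamic type are well known, cf.\ \cite{OS}, and we
claim no novelty for the system itself. Let $\vartheta$ be the Weierstrass
sigma function, $\kappa=\vartheta'/\vartheta$, and let $c_1,c_2,c_3$ be
distinct modulo periods, with $c_{jk}=c_j-c_k$. The unknowns are
$\rho_1,\rho_2,w$, and $\rho_3=0$. For cyclic permutations $(j,k,l)$ of
$(1,2,3)$ consider the equations
\begin{equation}\label{ell}
F_j\equiv D_j(\rho_k-\rho_l)+\bigl(\kappa(c_{jk})-\kappa(c_{jl})\bigr)D_jw
+m_{jk}D_kw-m_{jl}D_lw=0,
\end{equation}
where
\[
m_{jk}=e^{\rho_j-\rho_k}
\frac{\vartheta(c_{jk}-w)}{\vartheta(c_{jk})\vartheta(w)} .
\]
Put $\phi_j=e^{\rho_j}\vartheta(\tau-c_j+w)/\vartheta(\tau-c_j)$. Then
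\begin{equation}\label{ellid}
\sum_{\rm cyc}\phi_j^{-1}D_j\log(\phi_k/\phi_l)=\sum_j\phi_j^{-1}F_j .
\end{equation}
Indeed, both sides have only simple poles, at $\tau=c_j-w$, with the same
residues $-e^{-\rho_j}\vartheta(w)F_j$. Their difference times $\phi_1$ is an
elliptic function with at most one simple pole and a zero, so it vanishes.

By \eqref{ellid}, the fields $X_i=D_i-(\phi_i/\phi_3)D_3$ commute on
solutions of \eqref{ell}. They form a Lax pair with $\lambda=\wp(\tau)$ and
$K_1=K(\wp,\wp')$. The symbol of the linearized left-hand side of
\eqref{ellid} vanishes at $q=\phi$, so $\sigma(\phi)=0$. The $\phi_j$ are a
basis of sections of a line bundle of degree three and embed the elliptic
curve as a smooth cubic.

Up to a common sign, the coefficients of $q_2^2q_3$ and $q_2q_3^2$ in $\sigma$
are $m_{12}$ and $-m_{13}$. So $\sigma$ is nonzero and is the equation of this
cubic; \eqref{irr} holds and the pair is birational. Since $m_{12}/m_{13}$
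depends on $\rho_2$, the element $(\delta\sigma)(p)$ is nonzero. It has order
zero and is therefore reduced. Theorem~\ref{t1} now gives
$\A\cong\C(\wp,\wp')$. Thus all recursion operators of \eqref{ell} are
generated by two, related by the Weierstrass equation, and no single one
suffices. For a similar relation in two dimensions see \cite{DS}.

\section{Heavenly equations}

We turn to the two examples of \cite{MS} with Hamiltonian vector fields. The
modified heavenly equation $u_{xz}=u_{xy}u_{tt}-u_{xt}u_{yt}$ has the Lax pair
\[
X_1=D_x-\lambda^{-1}\langle u_x,\cdot\rangle,\qquad
X_2=D_z-\lambda D_t+\langle u_t,\cdot\rangle,
\]
where $\langle f,g\rangle=f_yg_t-f_tg_y$. Here
$\sigma=\lambda q_t\bar X_1+q_x\bar X_2$. The six-dimensional equation
\begin{equation}\label{six}
u_{x\tilde x}+u_{y\tilde y}=u_{xt}u_{yz}-u_{xz}u_{yt}
\end{equation}
has the Lax pair
\[
X_1=D_{\tilde x}-\lambda D_y-\langle u_y,\cdot\rangle,\qquad
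X_2=D_{\tilde y}+\lambda D_x+\langle u_x,\cdot\rangle,
\]
where now $\langle f,g\rangle=f_zg_t-f_tg_z$. Here
$\sigma=q_x\bar X_1+q_y\bar X_2$. Both quadrics have rank four, and both pairs
are birational.

Let $q_*$ be $q_x$ in the first case and $q_y$ in the second. Let $\eta\ne0$
be a linear form in the two $q$'s that belong to the bracket. Then $q_*\eta$
is not divisible by $\bar X_1$ modulo $\sigma$, for otherwise $\eta$ would be a
combination of $\bar X_1$ and $\bar X_2$. The nonzero components of
$\delta X_1$ have symbols $q_*\eta\bar U$, so both pairs are essential.
Moreover, $X_1\psi=0$ implies $X_1\delta\psi=-(\delta X_1)\psi$. For the same
reason, the two derivatives of $\psi$ that enter the bracket must vanish.

For the modified heavenly equation the Lax equations now force all
derivatives of $\psi$ to vanish. Hence every recursion operator is a rational
function of the operator
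\[
\tilde U_x=u_{xt}U_y-u_{xy}U_t,\qquad \tilde U_t=u_{tt}U_y-u_{yt}U_t-U_z
\]
of \cite{MS}, whose symbol is $-\lambda$.

For \eqref{six} take $K$ to consist of rational functions. From $D_z\psi=0$
we get $D_z\delta\psi=0$, so $\delta\psi=0$ and $\psi$ depends on
$x,y,\tilde x,\tilde y,\lambda$ only. The Lax equations become
$\psi_{\tilde x}=\lambda\psi_y$ and $\psi_{\tilde y}=-\lambda\psi_x$, whence
\[
\A\cong\C(\lambda,\ y+\lambda\tilde x,\ x-\lambda\tilde y).
\]
The first generator corresponds to the operator $\tilde U=\R(U)$ of \cite{MS},
\[
\tilde U_x=-U_{\tilde y}-\langle u_x,U\rangle,\qquad
\tilde U_y=U_{\tilde x}-\langle u_y,U\rangle .
\]
The other two correspond to $U\mapsto yU+\tilde x\,\R(U)$ and
$U\mapsto xU-\tilde y\,\R(U)$. Indeed,
$\ell(yU+\tilde x\tilde U)=U_{\tilde y}+\langle u_x,U\rangle+\tilde U_x=0$,
and similarly for the second one. Operators of this kind are known for a
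related five-dimensional equation \cite{KM}. Theorem~\ref{t1} shows that these
three generate all recursion operators of \eqref{six} with rational
coefficients.

\appendix
\section*{Appendix: Nonlocal coefficients}

Let $K'\supset K$ be any differential field extension, for instance the field
of functions on a covering. We show that {\em Theorems~\ref{t1} and~\ref{t3}
remain true for recursion operators and Lax pairs with coefficients in $K'$}.
In particular, the nonexistence results of Section~5 hold in every covering.

From now on $\D,E,M,G,L$ denote the objects obtained by extending the
coefficients to $K'$. Nonrigidity is preserved by Lemma~\ref{l4}. Apart from
$\delta\sigma$, the proofs used $\delta$ only through the elements
$\delta f_i\in L\otimes M$ attached to a first integral. What we needed were
the identities \eqref{cocycle}, \eqref{diff}, \eqref{diffv}, and the fact that
$\delta f_i$ is linear in the $p_a$ if $f_i$ is. It suffices to find elements
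with these properties.

Let $M'$ be the pushout of the maps
$\Omega_{K'/\C}\leftarrow K'\otimes\Omega_{K/\C}\to M$, where the modules of
K\"ahler differentials carry the natural action of the $D_j$. The left map is
injective in characteristic zero, so $M\subset M'$, and $\delta$ extends to a
derivation $K'\to M'$. The required identities hold for
$\delta f_i\in L\otimes M'$. We shall find a submodule $M''\supset M$ with
$\delta f_i\in L\otimes M''$ and a $\D$-linear retraction $\pi:M''\to M$. Then
$\pi\delta f_i$ can replace $\delta f_i$.

By \eqref{diff}, the classes of $\delta f_1,\delta f_2$ in $L\otimes(M'/M)$
are $\sigma_2y$ and $-\sigma_1y$ for some $y$. By \eqref{cocycle}, $Hy\in Ly$.
Write $y=\sum e_k\otimes m_k$, with $e_k\in L$ linearly independent over $K'$.
Let $\N\subset M'/M$ be generated by the $m_k$, and filter it by giving them
order zero. Then $\xi\sum e_k\bar m_k=0$ in $L\otimes\gr\N$.

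Let $q$ be a point of the support of $\gr\N$ over $\bar K'$. Some linear
functional on the fibre at $q$ takes values $c_k$ on the $\bar m_k$ that are
not all zero. In the field $L\otimes\bar K'$ we have $\xi(q)\sum c_ke_k=0$, so
$\xi(q)=0$. By degree, the derivative of $\sigma$ along $q$ vanishes
identically. Such $q$ form a linear space of codimension at least three,
because by \eqref{irr} $\sigma$ is not a form in two variables. Hence powers
of three independent linear forms $\eta_1,\eta_2,\eta_3$ kill $\gr\N$.

By $(*)$, $E\otimes\N=0$. So the preimage $M''$ of $\N$ in $M'$ satisfies
$E\otimes M''=\hat M$, which gives a map $\pi:M''\to\hat M$ that is the
identity on $M$. Suppose that some $m\in\pi(M'')$ is not in $M$. Subtracting
elements of $M$, we may assume $z=\bar m\notin G$. By $(*)$, operators with
symbols $\eta_1^r,\eta_2^r,\eta_3^r$ map $m$ into $M$, so $\eta_k^rz\in G$.
Choose a monomial $g$ in the $\eta_k$ of greatest degree with $gz\notin G$.
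Then $\Pi(gz)$ contains all three $\eta_k$, contrary to Lemma~\ref{l1}. Thus
$\pi(M'')=M$, as required.

\end{document}
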